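\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\DTF}{\textsc{Demand-TF}}
\newcommand{\Greedy}{\textsc{Greedy}}

\title{One Round at a Time: A Short Proof for Scheduling Demanded Matches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The organizer of a single-elimination (SE) tournament may want a bracket in which certain matches are sure to be played. Gupta, Sridharan and Strulo showed that, although this problem is NP-hard, it can be solved in time $n^{\bigoh(k)}$ when the $n$ players can be ranked so that only $k$ results go against the ranking. We give a short, self-contained proof of their theorem. After guessing when and to whom each player involved in an upset loses, we fill in the tournament one round at a time by a greedy rule, and justify the rule by a single exchange of two players. Both of their extensions of the theorem follow in a few lines.
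\end{abstract}

\section{Introduction}

How much can be achieved by choosing the bracket of a Single Elimination (SE) tournament is a much-studied question in computational social choice \citep{VuAS09,Williams10}. In the deterministic model, the result of every possible match is known in advance, and the designer chooses only the initial bracket, or \emph{seeding}. The classical goal is to make a favorite player win. This is the \textsc{Tournament Fixing} problem (TF). It is NP-hard, but solvable in polynomial time when the results follow a ranking with a constant number $k$ of exceptions \citep{Aziz14}. Later work showed that TF is fixed-parameter tractable (FPT) in $k$ \citep{RS17,GRSZ18} and even in the feedback vertex set number \citep{Zehavi23}.

A designer may care more about which matches take place than about who wins. \citet{GSS24} modeled this as \textsc{Demand Tournament Fixing} (\DTF). One is given a tournament digraph $T$ on $n$ players, in which an arc $(u,v)$ means that $u$ beats $v$, and a set $\cS\subseteq A(T)$ of \emph{demand matches}. The task is to find a seeding under which all of $\cS$ is played, or to report that there is none. They proved that the problem is NP-hard, and their main theorem solves it in time $n^{\bigoh(k)}$, where $k$ is the feedback arc set number of $T$.

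Their proof, the only one we know of, builds the tournament \emph{player by player}, as a spanning binomial arborescence. The pieces it handles have different sizes, and upsets can leave them unfinished. It therefore needs estimates of the height of every player, an exchange argument showing that these estimates can be attained, a theory of partial arborescences, a packing subroutine, and a second, iterated exchange argument for the packing.

\paragraph{Our contributions.}
We prove the same theorem by building the tournament \emph{round by round}. All players who enter a round have won equally many matches, so any two of them can trade places without changing the shape of the bracket. There are then no heights to estimate and nothing to pack. The proof consists of one greedy rule and one exchange (Lemma~\ref{lem:exchange}), and it uses no outside results. Running the same subroutine on different guesses gives all three of the algorithms that \citet{GSS24} obtain for the parameter $k$.

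\smallskip\noindent
\textbf{The main theorem:} \DTF{} is solvable in time $(n\log n)^{2k}n^{\bigoh(1)}$ (Theorem~\ref{thm:main}).

\smallskip\noindent
\textbf{Demanded upsets:} If all upsets are demanded, time $2^{\bigoh(k\log k)}n^{\bigoh(1)}$ suffices (Corollary~\ref{cor:fpt}).

\smallskip\noindent
\textbf{Prescribed rounds:} The bound of the main theorem still holds if some or all of the demand matches must be played in given rounds (Corollary~\ref{cor:rounds}).

\smallskip
Several ingredients come from earlier work. The initial guess is that of \citet{GSS24}. Our rule of playing the weakest demanded opponent first corresponds to their notion of compactness, and our exchange is a relative of their Lemma~1, which also replays a chain of matches and lets the stronger player advance. Constructing a bracket one round at a time is a standard way to prove sufficient conditions for TF \citep{Williams10,MS22}. \citet{CMZ23} use greedy rules and exchange arguments to maximize the popularity of a tournament among linearly ordered players. What we add is the round-by-round rule for demands, and the observation that one exchange proves the entire algorithm correct.

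\paragraph{Organization of the paper.}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:main} gives the subroutine, the main theorem and the two extensions, and Section~\ref{sec:future} lists open questions.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Schedules.}
The number of players $n\ge 2$ is a power of two, and logarithms are to base two. A \emph{match} is an ordered pair $(u,v)$ of distinct players, with \emph{winner} $u$ and \emph{loser} $v$. A \emph{schedule} is a sequence of $\log n$ sets of matches, called \emph{rounds}, in which each round pairs off the players who have not lost in an earlier round. In a schedule, each player loses at most once and two players meet at most once.

This definition does not mention $T$. The SE tournaments generated by seedings are exactly the schedules whose matches are all arcs of $T$. To recover a seeding from such a schedule, start with a one-element list for each player and, round by round, append the list of each loser to that of its winner. A \emph{solution} of $(T,\cS)$ is thus a schedule that uses only arcs of $T$ and plays every match of $\cS$.

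\paragraph{Strength and upsets.}
A \emph{feedback arc set} of $T$ is a set $F$ of arcs such that $T-F$ is acyclic, and $V(F)$ denotes the set of endpoints of these arcs. Given $F$, we fix a topological order $\succ$ of $T-F$, so that $u\succ v$ for every arc $(u,v)\notin F$. We read $u\succ v$ as ``$u$ is \emph{stronger} than $v$''. An \emph{upset} is an arc of $T$ from a weaker to a stronger player. Every upset belongs to $F$.

\section{\DTF{} with Few Upsets}\label{sec:main}

We first solve a problem in which $T$ does not appear. Its input is a set of players with a linear order $\succ$, a set $\cS$ of demand matches, a set $X$ of \emph{special} players, and a set $P$ of \emph{pins}. A pin is a triple $(u,x,r)$ in which $(u,x)$ is a match, $x\in X$ and $1\le r\le\log n$. Players outside $X$ are \emph{ordinary}.

\begin{definition}\label{def:good}
{\rm A schedule is \emph{good} if the following hold.
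\begin{enumerate}
\item[(G1)] Every match of $\cS$ is played.
\item[(G2)] A special player $x$ loses to $u$ in round $r$ if and only if $(u,x,r)\in P$.
\item[(G3)] An ordinary player loses only to a stronger player.
\end{enumerate}}
\end{definition}

Adding $(u,x)$ to $\cS$ for each pin $(u,x,r)$ does not change which schedules are good. We therefore assume that \emph{every pinned match is a demand}.

\paragraph{The subroutine \Greedy.}
Algorithm~\ref{alg} fixes matches one at a time and never revises them. A demand is \emph{pending} if it has not been fixed yet. During round $r$, a player is \emph{idle} if it has not lost in an earlier round and has no fixed match in round $r$.

\begin{algorithm}[ht]
\caption{\Greedy}\label{alg}
\For{$r=1,\dots,\log n$}{
  fix $(u,x)$ in round $r$ for every pin $(u,x,r)\in P$\;\label{step:pins}
  \While{some player is idle}{
    $u\leftarrow$ the strongest idle player\;
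    $C\leftarrow$ the set of idle ordinary players $v\ne u$ that occur in no pending demand, except possibly $(u,v)$\;
    \lIf{$C=\emptyset$}{reject}
    \eIf{$(u,v)\in\cS$ for some $v\in C$}{
      $a\leftarrow$ the \emph{weakest} $v\in C$ with $(u,v)\in\cS$\;\label{step:weak}
    }{
      $a\leftarrow$ the \emph{strongest} player of $C$\;\label{step:strong}
    }
    fix $(u,a)$ in round $r$\;
  }
}
output the fixed matches if they form a good schedule, and reject otherwise\;
\end{algorithm}

Intuitively, $C$ contains the players whom $u$ can eliminate now without spoiling a demand. Among demanded opponents, $u$ takes the weakest, since a stronger one is better able to survive until its turn comes. Among the others, $u$ takes the strongest, since a weaker one can more easily be beaten by somebody else.

\paragraph{The exchange.}
A schedule \emph{agrees} with the algorithm if it contains every match fixed so far, in the round in which it was fixed.

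\begin{lemma}[Exchange lemma]\label{lem:exchange}
Suppose that a good schedule $H$ agrees with the algorithm at the start of an iteration of the while loop. Then $C\neq\emptyset$, and some good schedule agrees with the algorithm at the end of that iteration.
\end{lemma}

\begin{proof}
Let $r$ be the current round. The algorithm leaves a round only when nobody is idle, so all matches of $H$ before round $r$ are fixed, and round $r$ of $H$ pairs the idle players with one another. Let $b$ be the opponent of $u$ in that round. Then $b$ is idle, so $u\succ b$. The pins of round $r$ are already fixed, so by (G2) the loser of this match is ordinary, and by (G3) the loser is $b$. This is the last match of $b$ in $H$, and its earlier matches are fixed. By (G1), no pending demand other than $(u,b)$ involves $b$. Hence $b\in C$, and the algorithm chooses some $a\in C$. If $a=b$ we keep $H$, so assume that $a\ne b$.

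From round $r$ onwards in $H$, the player $a$ beats $c_1,\dots,c_m$ in this order, for some $m\ge0$, and then loses to a player $p$. (If $a$ wins the tournament, ignore every mention of $p$ below.) None of these matches is fixed. Since $a\in C$, no match $(a,c_i)$ is a demand, and so none is pinned. By (G2), every $c_i$ is ordinary. As $a$ is ordinary too, (G3) gives
\begin{equation}\label{eq:order}
p\succ a\succ c_i\qquad\text{for all } i.
\end{equation}
We also have $p\succ b$. Indeed, if $a$ was chosen in Step~\ref{step:weak}, then $(u,a)\in\cS$, so $p=u\succ b$. If it was chosen in Step~\ref{step:strong}, then $p\succ a\succ b$.

We now let $a$ and $b$ trade places. Put $w_0=b$, and form $H'$ from $H$ by the following replacements, each within its own round.
\begin{itemize}
\item Replace $(u,b)$ by $(u,a)$.
\item For $i=1,\dots,m$, replace $(a,c_i)$ by a match between $w_{i-1}$ and $c_i$. It is won by the stronger of the two, whom we call $w_i$.
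\item Replace $(p,a)$ by $(p,w_m)$.
\end{itemize}
After each round, the survivors are the same as in $H$, except that $w_i$ stands in for $a$ after round $r+i-1$, for $1\le i\le m$. So $H'$ is a schedule. It contains $(u,a)$ in round $r$, and no fixed match was removed. It remains to check that $H'$ is good.

\smallskip\noindent
(G1) The only removed matches that can be demands are $(p,a)$ and $(u,b)$. If $(p,a)\in\cS$, then $p=u$ because $a\in C$, and $H'$ plays this match in round $r$. If $(u,b)\in\cS$, then $a$ was chosen in Step~\ref{step:weak}, so $p=u$ and $b\succ a$. By \eqref{eq:order} we get $w_m=b$, and $H'$ plays $(p,w_m)=(u,b)$.

\smallskip\noindent
(G2) Every removed or added match is lost by one of $a,b,c_1,\dots,c_m$, all of whom are ordinary.

\smallskip\noindent
(G3) Every added match is won by the stronger player. For $(u,a)$ this holds because $u$ is the strongest idle player. For $(p,w_m)$ it holds because $p$ is stronger than $b$ and than every $c_i$. For the others it holds by construction.
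\end{proof}

\begin{lemma}\label{lem:greedy}
\Greedy{} runs in polynomial time. It outputs a good schedule if one exists, and rejects otherwise.
\end{lemma}

\begin{proof}
Each completed iteration of the while loop reduces the number of idle players by two, which gives the time bound. The last step ensures that any output is good. Suppose that a good schedule exists. Initially it agrees with the algorithm. Step~\ref{step:pins} preserves agreement by (G2). By Lemma~\ref{lem:exchange}, the while loop never rejects, and after each of its iterations some good schedule still agrees. At the end all rounds are complete, so the fixed matches form that schedule.
\end{proof}

The main theorem now follows by trying every set of pins.

\begin{theorem}[\citealp{GSS24}]\label{thm:main}
\DTF{} can be solved in time $(n\log n)^{2k}n^{\bigoh(1)}$, where $k$ is the feedback arc set number of $T$. This is $n^{\bigoh(k)}$ for $k\ge1$, and polynomial for $k=0$.
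\end{theorem}

\begin{proof}
Find a minimum feedback arc set $F$ by testing sets of arcs in order of size, in time $n^{2k+\bigoh(1)}$. Let $\succ$ be the associated order and let $X=V(F)$, so that $|X|\le2k$. For each $x\in X$, choose either no pin or one pin $(u,x,r)$ with $(u,x)\in A(T)$. This gives at most $(n\log n)^{2k}$ sets $P$. Run \Greedy{} on each of them, return any schedule it finds, and reject if all runs reject.

By Lemma~\ref{lem:greedy}, it suffices to show that the solutions of $(T,\cS)$ are exactly the schedules that are good for one of these sets $P$. Both ends of every upset are special, so an ordinary player $v$ is beaten in $T$ by exactly the players stronger than $v$. Hence a solution satisfies (G1) and (G3), and it satisfies (G2) when $P$ records its matches with a special loser. Conversely, a good schedule plays all of $\cS$. Its matches with a special loser are arcs of $T$ by (G2), and its other matches are arcs of $T$ by (G3).
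\end{proof}

\subsection{An FPT Algorithm When All Upsets Are Demands}

If the upsets are demanded, we already know who eliminates their losers, and only the rounds have to be guessed.

\begin{corollary}\label{cor:fpt}
Given a feedback arc set $F\subseteq\cS$ of size $k$, \DTF{} can be solved in time $2^{\bigoh(k\log k)}n^{\bigoh(1)}$.
\end{corollary}

\begin{proof}
Let $X$ be the set of losers of the arcs in $F$. Guess a round for each arc of $F$, let $P$ be the resulting set of pins, and run \Greedy. A solution is good for the guess that records its own rounds. Indeed, it plays all of $F$, which accounts for the losses of the special players, and none of its other matches is an upset. Conversely, consider a match $(y,v)$ of a good schedule. If $v$ is special, the match is in $F\subseteq A(T)$. Otherwise $y\succ v$. If $(y,v)$ were not an arc, then $(v,y)$ would be an upset, hence a demand, and $y$ and $v$ would meet twice. So every good schedule is a solution.

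There are $(\log n)^k$ guesses. This number is at most $k^{2k}$ if $\log n\le k^2$, and at most $2^{\sqrt{\log n}\,\log\log n}=n^{\bigoh(1)}$ otherwise.
\end{proof}

\subsection{An XP Algorithm When Rounds Are Prescribed}

A demand with a prescribed round is simply a pin that need not be guessed.

\begin{corollary}\label{cor:rounds}
Theorem~\ref{thm:main} remains true if some or all of the demand matches must be played in prescribed rounds.
\end{corollary}

\begin{proof}
Let $Y$ be the set of losers of these matches, and let $X=V(F)\cup Y$. Take the pins for $Y$ from the input, and guess those for $V(F)\setminus Y$ as before. All pins are arcs of $T$ and $V(F)\subseteq X$. So the proof of Theorem~\ref{thm:main} shows that the schedules that are good for some guess are exactly the solutions that respect the prescribed rounds.
\end{proof}

\section{Future Work}\label{sec:future}

\begin{enumerate}
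\item \citet{GSS24} ask whether \DTF{} is FPT in $k$, and we do not answer this. Guessing rounds costs only FPT time, so the obstacle is guessing who eliminates each special player. Our exchange uses that guess to ensure that the players $c_i$ are ordinary.
\item They also ask whether the number of demands that are played can be maximized in time $n^{f(k)}$. The set $C$ is defined on the assumption that every demand must be met, so this would need a different rule.
\end{enumerate}

\end{document}
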